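\documentclass[aps,prl,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\braket}[2]{\langle{#1}|{#2}\rangle}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}
\title{Optimal Quantum Search Algorithms with Weak Value Amplification and Postselection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postselection can make a short quantum search reliable, but only in the runs that are kept. We determine how many runs can be kept. Let $k=N\sin^2\theta$ of $N$ entries be marked. If a $T$-query search must return a marked entry with conditional probability $\sin^2\varphi$, where $\varphi>(2T+1)\theta$, the best postselection probability is exactly $\sin^2(2T\theta)/\sin^2(\varphi-\theta)$. One pre- and postselected ancilla qubit attains it. For the task of finding $r$ marked entries we give an explicit formula that equals the optimum up to a factor polynomial in $r$, for all $N$, $k$, $T$ and all required accuracies. In particular, when $1\ll k\ll N$ and $T=\tau\sqrt{kN}$ with $0<\tau<1$, the best probability of listing all marked entries without error is $(\tau^2e^{1-\tau^2})^{k+o(k)}$.
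\end{abstract}

\maketitle

{\it Introduction.--}
Grover's algorithm finds one of $k$ marked items among $N$ with $O(\sqrt{N/k})$ oracle queries \cite{grover,bbht}. It cannot be improved if every run has to produce an answer \cite{bbht,zalka,dh}. When runs may be discarded, a search has two figures of merit: the probability $q$ that a run is kept, and the probability $p$ that a kept run is correct.

Pati \cite{pati} showed that for $k=1$ a single query, assisted by $\log_2N$ pre- and postselected ancilla qubits, gives $p=N^2/[N^2+4(N-1)]$. The amplitudes in that protocol give $q=[N^2+4(N-1)]/N^3$, so that $pq=1/N$, as for a blind guess. Here we find the largest possible $q$ for every $p$ and every number of queries. The answer is exact when one marked item is wanted. When $r$ items are wanted, $q$ can be exponentially small in $r$, and we determine it up to a polynomial factor.

{\it Weak value, postselection and search.--}
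An ancilla prepared in $\ket{\psi_i}$ and later found in $\ket{\psi_f}$ acts on a coupled system through the weak value $\bra{\psi_f}V\ket{\psi_i}/\braket{\psi_f}{\psi_i}$ \cite{aav}. Large weak values require rare postselection \cite{pang}. Complexity theory with postselection usually ignores this rarity \cite{aaronson,mdw}. The theory of measurements with inconclusive outcomes accounts for it, but takes the states to be measured as given \cite{bagan,herzog,gendra}. For search with $k=1$, Chefles {\it et al.} showed that the oracles can be distinguished unambiguously \cite{chefles}. Reitzner and Ziman studied unambiguous measurements on the states of Grover's algorithm, and left open the optimization over all algorithms \cite{rz}.

For finding many items, direct product theorems show that too few queries make the success probability exponentially small \cite{ksw,ambainis,hm,cojocaru}; see Refs.~\cite{beame,bendavid} for recent extensions. To our knowledge, none of these bounds has been matched by an algorithm to within a subexponential factor over the whole range of $T$. Other recent work lowers the expected cost of searches that run until they succeed \cite{fang,shirobokov,senge}, which is a different figure of merit.

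We use several known methods. The decomposition into levels is due to Ambainis \cite{ambainis}. Our bounds on $q$ use the angle argument of Refs.~\cite{zalka,dh} and \v{S}palek's multiplicative adversary \cite{spalek}. Specifying an algorithm by the reduced states of the input register follows Barnum, Saks and Szegedy \cite{bss}. Feeding amplitude gradually through a query loop is related to Refs.~\cite{by,fang}, and filtering spin sectors before the final measurement appears in Ref.~\cite{gendra}. The main new ingredient is a chain of such loops, tuned so that it saturates the adversary bound.

{\it Quantum search with postselection.--}
The marked set $S\subset\{1,\dots,N\}$ has known size $k$, with $1\le k<N$. A query acts on an index $i\in\{0,1,\dots,N\}$ and changes the sign of $\ket{i}$ when $i\in S$. The index $0$ is never marked, so this is equivalent to the usual Boolean oracle and covers the controlled query of Ref.~\cite{pati}. An algorithm makes at most $T$ queries, with arbitrary ancillas and oracle-independent operations. It then either discards the run or outputs a set $R$ of $r$ items, where $1\le r\le k$. The output is correct if $R\subseteq S$. Intermediate measurements and postselections can be deferred to one final projective measurement.

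Let $q_T(p)$ be the supremum of the probability of keeping a run, over algorithms whose kept runs are correct with probability at least $p>0$. It is zero if there is no such algorithm. We take $S$ uniformly random. Our algorithms perform equally on every $S$, so the results also hold in the worst case.

{\bf Result 1.} {\it Let $r=1$, $\sin^2\theta=k/N$ and $\sin^2\varphi=p$, with $\theta,\varphi\in(0,\pi/2]$. If $\varphi\le(2T+1)\theta$ then $q_T(p)=1$. Otherwise}
\begin{align}
q_T(p)=\frac{\sin^2(2T\theta)}{\sin^2(\varphi-\theta)}. \label{one}
\end{align}
For $T=k=1$ and $N\ge4$ this gives $p=1$ with $q=4/N$. Compared with Ref.~\cite{pati}, the error disappears and, for large $N$, four times as many runs are kept. We will see that one ancilla qubit suffices.

For general $r$, put $u=\min(r,N-k)$. For $0\le l<\min(k,N-k)$ and $h>0$ define
\begin{align}
c_l=\frac{|N-2k|}{N-2l},\qquad s_l=\sqrt{1-c_l^2},\qquad
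\lambda_l(h)=\arcsinh\frac{\sinh h}{s_l},\qquad \Lambda_j(h)=\sum_{l<j}\lambda_l(h).
\end{align}
For $0\le j\le u$, with $d_j=\binom Nj-\binom N{j-1}$, define
\begin{align}
B_j=\inf_{h>0}e^{2hT-2\Lambda_j(h)},\qquad
\mu_j=d_j\,\frac{\binom{k-j}{k-r}\binom{N-r-j}{k-r}}{\binom Nr\binom{N-r}{k-r}}, \label{Bmu}
\end{align}
and let
\begin{align}
Q_T(p)=\max\Big\{\sum_{j=0}^u z_j\ :\ 0\le z_j\le B_j,\quad
\Big(\sum_j\sqrt{\mu_jz_j}\Big)^2\ge p\sum_jz_j\Big\}. \label{Q}
\end{align}

{\bf Result 2.} {\it There is an absolute constant $C$ such that, for all $N,k,r,T$ and $p$,}
\begin{align}
(r+1)^{-C}\,Q_T(p)\le q_T(p)\le Q_T(p). \label{main}
\end{align}
We will see that the $\mu_j$ form a probability distribution. The Cauchy--Schwarz inequality then gives $Q_T(1)=\min_jB_j/\mu_j$. Also $h\le\lambda_l\le h-\ln s_l$, so $B_j>0$ exactly when $j\le T$. Hence the highest accuracy that any postselection can reach is exactly $\sum_{j\le\min(T,u)}\mu_j$, and error-free search needs exactly $u$ queries.

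{\it Spin levels of the database.--}
If $\ket{\psi_S}$ is the state of the computer on input $S$, consider the joint state
$$\ket{\Phi}=\binom Nk^{-1/2}\sum_S\ket S\otimes\ket{\psi_S}.$$
Regard $\ket S$ as a state of $N$ spins $\frac12$, with the marked spins up. For $0\le j\le\min(k,N-k)$, {\it level} $j$ is the subspace of total spin $N/2-j$. It has dimension $d_j$, and we write $P_j$ for its projector. By Schur--Weyl duality the levels are inequivalent irreducible representations of the permutation group. Every permutation-invariant operator on the database register is therefore a combination of the $P_j$.

Call $w_j=\|P_j\Phi\|^2$ the weight of level $j$. Initially $w_0=1$, and only queries change the weights. We need three facts.

(A) {\it A query couples neighbouring levels.} Fix an index $i\ge1$ and $l<\min(k,N-k)$. Consider the sector in which the other $N-1$ spins have total spin $(N-1)/2-l$. It is the tensor product of a multiplicity space and a plane spanned by a unit vector $e$ of level $l$ and a unit vector $e'$ of level $l+1$. By the Clebsch--Gordan formula, the vector of this plane with spin $i$ up is
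$$\sqrt{\frac{k-l}{N-2l}}\;e+\sqrt{\frac{N-k-l}{N-2l}}\;e'.$$
The query reverses this vector and fixes its orthogonal complement. In the basis $e,e'$ it is
\begin{align}
\begin{pmatrix}\pm c_l&-s_l\\-s_l&\mp c_l\end{pmatrix}, \label{block}
\end{align}
with the upper signs for $k\le N/2$. The remaining sector, if there is one, lies in the top level, and the query acts on it as a sign.

(B) {\it The weights can be steered.} Call $\Phi$ symmetric if its reduced state on the database is $\sum_jw_jP_j/d_j$. Two symmetric states with equal weights purify the same operator. An oracle-independent isometry on the computer therefore turns one into the other.

Given a symmetric state, choose real amplitudes $a_l$ on level $l$ and $b_l$ on level $l+1$, with $a_j^2+b_{j-1}^2\le w_j$ for all $j$. We claim that one query can perform
\begin{align}
(a_l,b_l)\rightarrow(c_la_l-s_lb_l,\ s_la_l+c_lb_l) \label{move}
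\end{align}
for all $l$ at once. This means that the new state is symmetric, and its weights are the squares of the new amplitudes plus the unused weights.

To see this, prepare orthogonal branches labelled by $(i,l)$ in the computer, with query index $i$. Branch $(i,l)$ holds $N^{-1/2}(a_le\pm b_le')$ in the sector of (A), with the multiplicity space maximally entangled with the workspace. Put the unused weight in a symmetric branch with index $0$. The reduced state is permutation invariant and has weights $w_j$, so this preparation needs no query. After the query it is still invariant. Equation~\eqref{block} gives Eq.~\eqref{move} up to signs, which do not affect the weights.

(C) {\it A correct answer needs high levels.} Let $\ket{\Gamma_R}$ be the normalized uniform superposition of all $S\supseteq R$. The lowering operator $J_-^{k-r}/(k-r)!$ maps $\ket S$ to the sum of its $r$-element subsets. On a level-$j$ vector with $t$ spins up, $J_-$ multiplies the squared norm by $(t-j)(N-t-j+1)$. So $J_-^{k-r}/(k-r)!$ multiplies it by $\binom{k-j}{k-r}\binom{N-r-j}{k-r}$ if $j\le u$, and by zero otherwise. Taking the trace over level $j$ and using the symmetry among the sets $R$, we get
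$$\|P_j\Gamma_R\|^2=\mu_j,$$
where $\mu_j=0$ for $j>u$. In particular $\sum_j\mu_j=1$.

We claim that any unit vector supported on sets $S\supseteq R$ has a level distribution that stochastically dominates $\mu$. Measure the total spin of the $N-r$ spins outside $R$. Then add the spins of $R$, which are all up, one at a time, and measure the total spin after each addition. These measurements commute, and the last one gives the level. At each step the total spin changes by $\pm\frac12$, with probabilities fixed by its present value and the step number. It is thus a Markov chain, and for $\Gamma_R$ it starts at the largest possible value. Run this chain and one with any other start independently until they meet, and together afterwards. Their difference is an integer and changes by at most one per step, so they never cross. A larger spin is a lower level, which proves the claim.

{\it Optimal search algorithm for one item.--}
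Let $\ket{\rm g}$ and $\ket{\rm b}$ be the uniform superpositions of the marked and of the unmarked items. Put $\ket\Psi=\cos\theta\ket{\rm b}+\sin\theta\ket{\rm g}$ and $\ket{\Psi^\perp}=-\sin\theta\ket{\rm b}+\cos\theta\ket{\rm g}$. If $\varphi\le(2T+1)\theta$, superpose $\ket\Psi$ with the index $0$ so that the marked amplitude is $\sin[\varphi/(2T+1)]$. Then $T$ steps of amplitude amplification \cite{bhmt} reach accuracy $p$ with $q=1$. If $\varphi>(2T+1)\theta$ and $T\ge1$, proceed as follows.

$\bullet$ Apply $T$ Grover iterations to $\ket\Psi$, obtaining $\cos(2T\theta)\ket\Psi+\sin(2T\theta)\ket{\Psi^\perp}$.

$\bullet$ Preselect an ancilla qubit in $\ket{\psi_i}=\cos\chi\ket0+\sin\chi\ket1$. Apply the gate $\ket\Psi\bra\Psi\otimes I+(I-\ket\Psi\bra\Psi)\otimes\sigma_z$, which uses no query.

$\bullet$ Postselect the ancilla in $\ket{\psi_f}=\sigma_z\ket{\psi_i}$. Choose $\chi$ so that the weak value of $\sigma_z$ is
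$$\frac1{\cos2\chi}=\frac{\tan(\varphi-\theta)}{\tan(2T\theta)}>1.$$

$\bullet$ Measure the index register. Its unnormalized state is
$$\cos2\chi\cos(2T\theta)\ket\Psi+\sin(2T\theta)\ket{\Psi^\perp}
=\frac{\sin(2T\theta)}{\sin(\varphi-\theta)}\,\big(\cos\varphi\ket{\rm b}+\sin\varphi\ket{\rm g}\big).$$
This attains Eq.~\eqref{one}.

To see that no algorithm does better, use the metric $\arccos{\rm Re}\braket{\cdot}{\cdot}$ on unit vectors. In any joint state of level $0$ the query has expectation value at least $1-2k/N=\cos2\theta$, so it moves that state by at most $2\theta$. By the triangle inequality, each query increases the distance of $\Phi$ from level $0$ by at most $2\theta$. Let $\Phi_{\rm kept}$ be the kept part of the final state. The final measurement commutes with $P_0$, and $2T\theta<\pi/2$, so
\begin{align}
\|(I-P_0)\Phi_{\rm kept}\|\le\sin(2T\theta). \label{leak}
\end{align}
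Let $G$ project onto the kept and correct outcomes. A unit vector $\Phi_0$ of level $0$ has $\|G\Phi_0\|^2\le k/N$, so it is at least $\pi/2-\theta$ from the range of $G$. The vector $\Phi_{\rm kept}/\sqrt q$ is at most $\pi/2-\varphi$ from that range, and hence at least $\varphi-\theta$ from level $0$. Equation~\eqref{leak} now gives $\sqrt q\,\sin(\varphi-\theta)\le\sin(2T\theta)$, also for $T=0$. This proves Result 1.

{\it Search algorithm for $r$ items.--}
We first describe a routine that carries weight from level $0$ to a chosen level $j$, with $1\le j\le\min(u,T)$. It has one stage for each $l<j$. Stage $l$ has a parameter $\rho_l\in[0,1)$ and holds amplitudes $\alpha_l$ on level $l$ and $\beta_l$ on level $l+1$, both initially zero.

$\bullet$ Divide the initial weight on level $0$ into real amplitudes $x^{(0)}_t$, $t=0,1,\dots$, whose squares sum to one.

$\bullet$ After $t$ queries, set
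\begin{align}
x^{(l+1)}_t=\sqrt{1-\rho_l^2}\,\beta_l,\qquad b_l=\rho_l\beta_l,\qquad
a_l=\rho_l\alpha_l+\sqrt{1-\rho_l^2}\,x^{(l)}_t. \label{stage}
\end{align}
No level is overdrawn, since $b_l^2+(x_t^{(l+1)})^2=\beta_l^2$ and $a_l^2\le\alpha_l^2+(x_t^{(l)})^2$.

$\bullet$ Leave the output $x^{(j)}_t$ unused on level $j$. If $t<T$, apply Eq.~\eqref{move} to obtain the new $(\alpha_l,\beta_l)$, and repeat.

At the end, $w_j\ge\sum_{t\le T}(x_t^{(j)})^2$. In the next section we choose $\rho_l$ and $x_t^{(0)}$ so that
\begin{align}
w_j\ge(j+1)^{-C_0}B_j, \label{transport}
\end{align}
with an absolute constant $C_0$. The full algorithm is then as follows.

$\bullet$ Pick $j\in\{0,\dots,u\}$ uniformly and run the routine for $j$, doing nothing if $j=0$ or $j>T$. With the random choice kept in the workspace, the joint state is symmetric and has $w_j\ge(u+1)^{-C_0-1}B_j$ for every $j\le u$.

$\bullet$ Let $z$ be $(u+1)^{-C_0-1}$ times a maximizer of Eq.~\eqref{Q}, so that $z_j\le w_j$. Transform the state into one whose kept part is
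$$\binom Nr^{-1/2}\sum_R\Big(\sum_{j\le u}\sqrt{z_j/\mu_j}\;P_j\ket{\Gamma_R}\Big)\otimes\ket R,$$
and whose discarded part is symmetric and carries the remaining weight. An ancilla qubit flags the two parts. The new state is symmetric with the same weights, so by (B) no query is needed.

$\bullet$ Postselect the flag and measure $R$.

A run is kept with probability $\sum_jz_j$. The overlap with $\Gamma_R$ shows that it is kept and correct with probability at least $(\sum_j\sqrt{\mu_jz_j})^2\ge p\sum_jz_j$. By permutation symmetry neither probability depends on $S$. So Eq.~\eqref{transport} implies the lower bound in Eq.~\eqref{main}, with $C=C_0+1$.

{\it Tuning the stages.--}
Fix $h>0$, to be chosen later. We first consider one stage and drop the index $l$. By Eqs.~\eqref{move} and \eqref{stage}, it multiplies the generating function $\sum_tx_t\zeta^t$ of its input by
$$f(\zeta)=\frac{(1-\rho^2)\,s\,\zeta}{1-2c\rho\zeta+\rho^2\zeta^2},$$
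which is analytic on the closed unit disc. Choose $\rho=e^{-\gamma}$ with $\cosh\gamma=(\cosh h)/c$. Using $\sinh h=s\sinh\lambda$, we have
$$\sinh\gamma=\frac{s\cosh\lambda}{c},\qquad
\cosh(\gamma+h)-c=\frac{s^2e^\lambda\cosh\lambda}{c},\qquad
\sinh(\gamma+h)=\frac{s\,e^\lambda\cosh h}{c}.$$
Since $f(e^{-\sigma})=s\sinh\gamma/[\cosh(\gamma+\sigma)-c]$, this choice gives $f(e^{-h})=e^{-\lambda}$, the factor that appears in $B_j$.

For $|\omega|\le\pi$ put $F(\omega)=e^\lambda f(e^{-h+i\omega})$ and $y=1-\cos\omega$. The identities above give
\begin{align}
F^{-1}=1-Ay-im\sin\omega,\qquad |F|^{-2}=1+2vy+(A^2-m^2)y^2, \label{F}
\end{align}
where
$$m=\frac{\cosh h}{s\cosh\lambda},\qquad \eta=m^2-1=\frac{c^2}{s^2\cosh^2\lambda},\qquad
A=1+\eta e^{-\lambda}\cosh\lambda,\qquad v=m^2-A=\eta e^{-\lambda}\sinh\lambda.$$
If $c=0$ we take $\rho=0$, and Eq.~\eqref{F} holds with $m=A=1$. Put $\kappa=\tanh h$. Since $\frac12\le e^{-\lambda}\cosh\lambda\le1$,
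\begin{align}
m\kappa=\tanh\lambda\le1,\qquad m\le A\le m^2,\qquad
\tfrac12\eta m\kappa\le v\le\eta m\kappa,\qquad 2v\le\eta. \label{ineq}
\end{align}
In particular $0\le A^2-m^2\le m^2\eta$ and $|F|\le1$.

Write $\xi=\omega/\kappa$ and $K_l=v\kappa^2\le1$. From $2\omega^2/\pi^2\le y\le\omega^2/2$ and Eqs.~\eqref{F} and \eqref{ineq},
$$|F|^{-2}\ge1+0.4K_l\xi^2\quad(|\omega|\le\pi),\qquad |F|^{-2}\le1+1.5K_l\xi^2\quad(|\xi|\le1).$$
The phase of $F$ has derivative $m[1+(A-1)y]\,|F|^2$. For $|\xi|\le1$ it therefore obeys
$$|(\arg F)'-m|=m|F|^2\,\big|(A-1-2v)y-(A^2-m^2)y^2\big|\le\tfrac32m\eta y\le\tfrac34m\eta\omega^2.$$
Integration gives $|\arg F-m\omega|\le K_l|\xi|^3/2$.

Now combine the stages. Let $\mathcal F=\prod_{l<j}F_l$, $M=\sum_{l<j}m_l$, $n=\lfloor M\rfloor$ and $K=\sum_{l<j}K_l\le j$. Since $1+0.4x\ge e^{2x/7}$ on $[0,1]$, we have $|\mathcal F|\le e^{-K\min(\xi^2,1)/7}$ for all $|\omega|\le\pi$. For $|\xi|\le1$ we also have $|\mathcal F|\ge e^{-K\xi^2}$, and the phase of $\mathcal Fe^{-in\omega}$ is at most $(1+K\xi^2/2)|\xi|$ in absolute value. Using $\cos x\ge1-x^2/2$, we conclude that
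\begin{align}
{\rm Re}\,[\mathcal Fe^{-in\omega}]\ge e^{-K\xi^2}\,\mathbf 1_{|\xi|\le1}-\frac{C_1\xi^2}{1+K\min(\xi^2,1)},
\qquad C_1=\sup_{x\ge0}(1+x)^3e^{-x/7}. \label{re}
\end{align}

Next we choose the input. Let $L_0=\sqrt{1300\,C_1}$, $L=\lceil L_0/\kappa\rceil$, $\epsilon=1/(\kappa L)\le1/L_0$ and $H=\max(1,K\epsilon^2)\le j$. Take the unit vector
$$g_t=\sqrt{\frac2{L+1}}\,\sin\frac{\pi(t+1)}{L+1}\qquad(0\le t<L),$$
with $g_t=0$ otherwise, and let $\hat g(\omega)=\sum_tg_te^{i\omega t}$. Write $\langle\cdot\rangle$ for the average over $[-\pi,\pi]$ with density $|\hat g|^2/2\pi$. We average the two terms of Eq.~\eqref{re} in turn.

For $|\omega|\le1/(L\sqrt H)$ we have $|\xi|\le1$, $K\xi^2\le1$ and $|\hat g|\ge\cos(\frac12)\sum_tg_t\ge\cos(\frac12)\sqrt{L/2}$. So the first term has average at least $\cos^2(\frac12)/(2\pi e\sqrt H)\ge1/(25\sqrt H)$.

For the second term, use $\sum_t(g_t-g_{t-1})^2\le\pi^2/L^2$ and $|\omega|\le\frac\pi2|1-e^{i\omega}|$, which give $\langle\xi^2\rangle\le25\epsilon^2$. The term is at most $C_1\min\{\xi^2,(1+\xi^2)/K\}$, so its average is at most $26C_1\epsilon^2/H\le1/(50H)$. Hence
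\begin{align}
{\rm Re}\,\langle\mathcal Fe^{-in\omega}\rangle\ge\frac1{50\sqrt j}. \label{overlap}
\end{align}

Feed the routine with $x_t^{(0)}=e^{ht}g_t/Z$, where $Z\le e^{hL}$ is the normalization. Parseval's identity gives
$$\sum_tx_t^{(j)}e^{-ht}g_{t-n}=Z^{-1}e^{-\Lambda_j(h)}\langle\mathcal Fe^{-in\omega}\rangle.$$
Only the times $n\le t<n+L$ contribute. If $n+L-1\le T$, the Cauchy--Schwarz inequality and Eq.~\eqref{overlap} therefore give
\begin{align}
w_j\ge\frac{e^{2h(n-L)-2\Lambda_j(h)}}{2500\,j}. \label{wj}
\end{align}

It remains to fit this into $T$ queries. Suppose first that $T\ge j+L_0+1$. Because $1\le m_l\le\coth h$, the continuous function $M(h)+L_0\coth h$ tends to infinity as $h\to0$ and to $j+L_0$ as $h\to\infty$. Choose $h$ where it equals $T$. Then $n+L-1\le T$ and $n-L\ge T-2L_0\coth h-2$. With $h\coth h\le1+h$, Eq.~\eqref{wj} gives
$$w_j\ge B_j\,\frac{e^{-4L_0(1+h)-4h}}{2500\,j}.$$
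Moreover $T\le(j+L_0)\coth h$, which forces $e^{2h}\le2(j+L_0)+1$. This proves Eq.~\eqref{transport} in the present case. If $T\ge2(r+L_0)$, then $h$ is bounded, and the overall loss in Eq.~\eqref{main} is only $O(r^2)$.

If instead $j\le T<j+L_0+1$, take every $\rho_l=0$ and $x_0^{(0)}=1$, which gives $w_j\ge\prod_{l<j}s_l^2$. Since $e^{\lambda_l}\ge e^h(1-e^{-2h})/s_l$, setting $e^{2h}=j+1$ in Eq.~\eqref{Bmu} shows that $B_j\le e^2(j+1)^{T-j}\prod_{l<j}s_l^2$. So Eq.~\eqref{transport} holds here too.

{\it Optimality of the algorithm.--}
Consider any $T$-query algorithm, and let $D=\sum_je^{\Lambda_j(h)}P_j$. Conjugation by $D$ multiplies the off-diagonal entries of Eq.~\eqref{block} by $e^{\pm\lambda_l}$. The resulting matrix has determinant $-1$, and the squares of its entries sum to
$$2+4s_l^2\sinh^2\lambda_l=e^{2h}+e^{-2h}.$$
Its singular values are thus $e^{\pm h}$. So each query multiplies $\|D\Phi\|$ by at most $e^h$, while the other operations preserve it. As this holds for every $h$, the final weights satisfy
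\begin{align}
\sum_{l\ge j}w_l\le B_j\qquad(0\le j\le u). \label{tail}
\end{align}

Suppose the algorithm keeps a run with probability $q>0$ and has accuracy $p'\ge p$. Let $\nu$ and $\nu'$ be the level distributions of the normalized vectors $\Phi_{\rm kept}$ and $G\Phi$. These vectors have overlap $\sqrt{p'}$, so $\sum_j\sqrt{\nu_j\nu'_j}\ge\sqrt{p'}$.

The distribution $\nu'$ is a mixture of those considered in (C), so it dominates $\mu$. Hence there is a stochastic map that never raises the level and sends $\nu'$ to $\mu$. Let it send any level with $\nu'_j=0$ to level $0$, and let $\tilde\nu$ be the image of $\nu$. Then $\tilde\nu$ is supported on $j\le u$. Stochastic maps do not decrease fidelity, so $\sum_j\sqrt{\tilde\nu_j\mu_j}\ge\sqrt{p'}$. The final measurement commutes with each $P_l$, so $q\nu_l\le w_l$, and Eq.~\eqref{tail} gives
$$q\tilde\nu_j\le q\sum_{l\ge j}\nu_l\le B_j.$$
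Thus $z=q\tilde\nu$ is feasible in Eq.~\eqref{Q}, and $q\le Q_T(p)$. This proves Result 2.

The same argument covers search without postselection. It shows that the overall success probability is $p'q\le(\sum_j\sqrt{\mu_jz_j})^2\le(r+1)^2\max_j\mu_jB_j$. Conversely, our algorithm with $z$ concentrated on one level succeeds with probability at least $(r+1)^{-C}\max_j\mu_jB_j$. This is a direct product theorem for search that is tight up to a polynomial factor.

{\it Finding all the marked items.--}
For $r=k<N/2$ and $k\le T\le T_*=\sqrt{k(N-k)}$, Result 2 takes the closed form
\begin{align}
\ln q_T(1)=-\int_T^{T_*}\ln\frac{(t+k)(N-k-t)}{(t-k)(N-k+t)}\,dt+O(\ln(k+1)), \label{all}
\end{align}
with an absolute implied constant. To derive it, note that $B_j$ is nonincreasing in $j$ and that $\mu_k=(N-2k+1)/(N-k+1)\ge1/(k+1)$. Hence $B_k\le Q_T(1)\le(k+1)B_k$.

Extend $s_l$ and $\lambda_l$ to real $l\in[0,k)$ and put $\tilde\Lambda(h)=\int_0^k\lambda_l\,dl$. Both $\lambda_l$ and $s_l^2/(k-l)=4(N-k-l)/(N-2l)^2$ increase with $l$. So $\lambda_l-\lambda_0\le\ln(s_0/s_l)\le\frac12\ln\frac k{k-l}$, and for every $h$
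$$0\le\tilde\Lambda-\Lambda_k\le\int_{k-1}^k(\lambda_l-\lambda_0)\,dl\le\tfrac12(1+\ln k).$$
We may therefore replace $\Lambda_k$ by $\tilde\Lambda$. With $\Delta=N-2k$, integration of $\partial_h\lambda_l=\cosh h/\sqrt{\cosh^2h-c_l^2}$ gives
$$\tilde\Lambda'(h)=\tfrac12\Big(\sqrt{N^2-\Delta^2/\cosh^2h}-\Delta\tanh h\Big),$$
which decreases from $T_*$ to $k$. It equals $t$ at the point $h(t)$ where $\tanh h=(T_*^2-t^2)/(t\Delta)$, and $2h(t)$ is the integrand of Eq.~\eqref{all}. The function $\sup_h[2\tilde\Lambda(h)-2hT]$ vanishes at $T=T_*$ and has derivative $-2h(T)$. This gives Eq.~\eqref{all}, with the endpoint $T=k$ following by a monotone limit.

Now let $k\to\infty$, $k/N\to0$ and $T/\sqrt{kN}\to\tau\in(0,1)$. The integrand becomes $2k/t-2t/N+o(\sqrt{k/N})$, and so
\begin{align}
q_T(1)=\big(\tau^2e^{1-\tau^2}\big)^{k+o(k)}.
\end{align}
For comparison, suppose the items are found one at a time, each by the optimal algorithm of Result 1 with a fixed share of the queries. By the inequality of arithmetic and geometric means, this keeps a fraction at most $(2T/k)^{2k}\,k!\,N^{-k}e^{o(k)}=(4\tau^2/e)^ke^{o(k)}$ of the runs. For small $\tau$, searching jointly gains a factor of nearly $e^2/4$ per item.

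{\it Conclusions.--}
We have determined the trade-off between queries, accuracy and postselection probability in unstructured search. For one item the law is exact, and Grover iterations followed by a one-qubit weak value filter are optimal. In particular, an error-free one-query search for a unique item keeps at most a fraction $4/N$ of its runs, whatever ancilla is used. For $r$ items the optimum is fixed up to a polynomial in $r$, which gives the exact rate of exponential decay both with and without postselection.

These results count queries and assume that $k$ is known. We have not optimized the constant $C$, and for $r>1$ we have not given efficient circuits for the operations between queries. Such circuits, and the exact polynomial prefactor, remain open.

\end{document}
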